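\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compact leaves with non-linearizable holonomy]
{On the Ueda type of a compact leaf with non-linearizable holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an elliptic curve which is a leaf of a non-singular holomorphic
foliation on a complex surface $X$. Koike and Ogawa proved, by means of
P\'erez-Marco's hedgehogs, that $(Y,X)$ is of Ueda's type $(\gamma)$ as soon as
one holonomy germ is irrationally indifferent and non-linearizable. We give a
short proof which uses only Taylor expansions, a geometric series, and the
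maximum principle on $Y$. It applies without change to any compact leaf of
codimension one with abelian holonomy, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a compact connected complex hypersurface of a complex manifold $X$,
and suppose that $Y$ is a leaf of a non-singular holomorphic foliation
$\mathcal{F}$ of codimension one defined near $Y$. We ask what the holonomy of
$\mathcal{F}$ tells us about the complex structure of $X$ around $Y$.

Ueda \cite{U} divided the pairs $(Y,X)$ with unitary flat normal bundle into
three types, originally for curves in surfaces. The pair is of type $(\beta)$ if
$Y$ has local defining functions whose ratios are constants of modulus one. It
is of type $(\alpha)$ if this is impossible already at some finite order along
$Y$. It is of type $(\gamma)$ if this is possible to every finite order but not
exactly (see \S\ref{sec:ueda}). Ueda found the first pair of type $(\gamma)$ by
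suspending a germ with small cycles \cite[\S 5.4]{U}; see \cite{K} and
\cite[\S 5.4]{GS} for related examples.

Fix a point $p\in Y$ and a holomorphic disk $\tau$ transverse to $Y$ at $p$. A
coordinate $u$ on $\tau$, always taken holomorphic and centered at $p$, extends
uniquely to a germ of \emph{first integral} at $p$, that is, a holomorphic
function constant on the local leaves. This germ can be continued along every
path in $Y$. Continuation along a loop replaces $u$ by $g(u)$, where $g$ belongs
to the group ${\rm Diff}(\mathbb{C},0)$ of biholomorphic germs fixing $0$. These
germs $g$ form the \emph{holonomy group} $G$, a quotient of $\pi_1(Y,p)$. A germ
$g$ is \emph{irrationally indifferent} if $g'(0)$ has modulus one and is not a
root of unity, and \emph{linearizable} if it is linear in some coordinate.

The aim of this paper is to give an elementary proof of the following theorem.

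\begin{theorem}[{Koike--Ogawa \cite[Theorem 1.1]{KO}}]\label{thm:KO}
Let an elliptic curve $Y$ in a complex surface $X$ be a leaf of a non-singular
holomorphic foliation defined near $Y$. If the holonomy along some loop in $Y$
is irrationally indifferent and non-linearizable, then the pair $(Y,X)$ is of
type $(\gamma)$.
\end{theorem}

The only property of an elliptic curve that we use, beyond compactness and
connectedness, is that its fundamental group is abelian. So we prove the
following statement, in which $Y$ has any dimension and need not be K\"ahler.

\begin{theorem}\label{thm:general}
Let $Y$ be a compact leaf of a non-singular holomorphic foliation of codimension
one, defined near $Y$ in a complex manifold $X$. If the holonomy group $G$ is
abelian and contains an irrationally indifferent non-linearizable germ, then
$(Y,X)$ is of type $(\gamma)$.
\end{theorem}

The proof has two steps. First, two classical facts on commuting germs
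(Lemma \ref{lem:germs}) show that $G$ consists of rotations to every finite
order:
\begin{itemize}
\item[$(*)$] For each $n\geq 1$ there is a coordinate $u$ on $\tau$ in which
every $g\in G$ has the form $g(u)=\lambda_g u+O(u^{n+1})$ with $|\lambda_g|=1$.
\end{itemize}
Second, if the pair is of type $(\beta)$, we expand Ueda's defining functions in
powers of the first integral $u$. The maximum principle on $Y$ makes the first
$n$ coefficients constant. As $n$ is arbitrary, Ueda's functions are themselves
first integrals, and they linearize the holonomy. This step gives the following
result, where $G$ is the holonomy group of any compact leaf $Y$ of codimension
one.

\begin{theorem}\label{thm:key}
If $G$ satisfies $(*)$, then $(Y,X)$ is not of type $(\alpha)$. If moreover
$(Y,X)$ is of type $(\beta)$, then all elements of $G$ are linear in one
coordinate on $\tau$.
\end{theorem}

Let us compare this with earlier arguments. In \cite{KO}, type $(\beta)$ is
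excluded by applying Liouville's theorem on a leaf which accumulates on $Y$. To
obtain that leaf one needs P\'erez-Marco's hedgehogs and the density of orbits
in them \cite{P}, and a common hedgehog for two commuting germs. A
quasiconformal argument then shows that the leaf is parabolic. None of this is
needed here.

The work closest to ours is that of Loray, Thom and Touzet \cite[\S 1.1]{LTT}.
For an elliptic curve with non-torsion normal bundle, they start from Arnol'd's
formal linearization of the neighborhood \cite{A} and show that the formal
foliations having $Y$ as a leaf lie in a pencil with exactly one unitary member.
They deduce that suspensions of non-linearizable germs are not linearizable
neighborhoods. Theorem \ref{thm:KO} can also be derived from their description,
together with Lemma \ref{lem:germs} (ii) and the vanishing of
$H^1(Y,N_{Y/X}^{-n})$ for $n\geq1$. The idea that uniqueness of the unitary
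foliation forces the holonomy to be linearizable is thus present in \cite{LTT}.
Our contribution is a direct proof of the uniqueness that is needed, by a single
induction. It requires no normal form of the neighborhood, no classification of
formal foliations and no cohomology, and for this reason it is not tied to
elliptic curves. The first assertion of Theorem \ref{thm:key} is due to Claudon,
Loray, Pereira and Touzet \cite[Lemma 2.1]{CLPT}, and the use of the maximum
principle for sections of unitary flat bundles is standard in Ueda theory
(cf.\ \cite[\S 1]{U}). We include proofs of all the facts that we use from
these sources.

Koike and Ogawa deduce Theorem \ref{thm:KO} from a boundedness theorem for
pluriharmonic functions \cite[Theorem 1.3]{KO}. We can now go in the opposite
direction, and recover that theorem in the following form.

\begin{corollary}\label{cor:ph}
In the situation of Theorem \ref{thm:general}, let $V$ be an open neighborhood
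of $Y$. Every pluriharmonic function on $V\setminus Y$ which is bounded from
below near $Y$ extends to a pluriharmonic function on $V$.
\end{corollary}

We do not treat their separate result on plurisubharmonic functions
\cite[Theorem 1.5]{KO}.

\vskip3mm
{\bf Plan of the paper. }
Section 2 contains the lemma on commuting germs and the definition of Ueda's
types. The three theorems are proved in \S 3, and Corollary \ref{cor:ph} in
\S 4.

\section{Preliminaries}

\subsection{Commuting germs}

The next lemma is classical. Part (i) is formal linearization, and the limit in
the proof of (ii) is that of Koenigs (see \cite[\S 8]{M}).

\begin{lemma}\label{lem:germs}
Let $G\subset{\rm Diff}(\mathbb{C},0)$ be an abelian group, let $f\in G$, and
put $\lambda=f'(0)$.
\begin{enumerate}
\item[(i)] If $\lambda$ is not a root of unity, then for each $n\geq 1$ there is
a coordinate $u$ in which $g(u)=g'(0)u+O(u^{n+1})$ for all $g\in G$.
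\item[(ii)] If $f$ is non-linearizable, then $|g'(0)|=1$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $n=1$ is trivial. For $n\geq2$, take a coordinate which works for
$n-1$ and write $f(u)=\lambda u+au^n+O(u^{n+1})$. Passing to the coordinate
$u+au^n/(\lambda-\lambda^n)$ makes $a=0$ and changes no term of degree less than
$n$ in any element of $G$. If $g(u)=\mu u+bu^n+O(u^{n+1})$ belongs to $G$, the
coefficients of $u^n$ in $f\circ g=g\circ f$ now give $\lambda b=\lambda^nb$.
Hence $b=0$.

(ii) Otherwise, taking an inverse if necessary, we find $g\in G$ whose
multiplier $\mu=g'(0)$ satisfies $|\mu|<1$. Choose $r$ with $r^2<|\mu|<r<1$. On
a small disk the iterates of $g$ satisfy $|g^m|\leq r^m$. Put
$\varphi_m=\mu^{-m}g^m$. Since $g^{m+1}=\mu g^m+O(r^{2m})$ and
$g^m\circ f=f\circ g^m=\lambda g^m+O(r^{2m})$, both
\[
\varphi_{m+1}-\varphi_m\qquad\text{and}\qquad\varphi_m\circ f-\lambda\varphi_m
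\]
are $O\bigl((r^2/|\mu|)^m\bigr)$, uniformly on a fixed disk around $0$. So
$\varphi_m$ converges to a holomorphic germ $\varphi$ with $\varphi(0)=0$,
$\varphi'(0)=1$ and $\varphi\circ f=\lambda\varphi$. Thus $f$ is linearizable, a
contradiction.
\end{proof}

\subsection{Ueda's three types}\label{sec:ueda}

Cover $Y$ by finitely many small open sets $U_j\subset Y$. A \emph{defining
function} of $U_j$ is a holomorphic submersion $w_j$ from a neighborhood of
$U_j$ in $X$ to $\mathbb{C}$ which vanishes exactly on $Y$. Identities involving
two indices $j,k$ are understood to hold near $U_{jk}=U_j\cap U_k$ in $X$. A
system $\{w_j\}$ of defining functions is \emph{of type $n$} if
\[
w_j=t_{jk}w_k+O(w_k^{n+1})
\]
for some constants $t_{jk}$ of modulus one. The normal bundle is unitary flat
exactly when a system of type $1$ exists. In that case the pair $(Y,X)$ is
\begin{itemize}
\item \emph{of type $(\alpha)$} if, for some $n$, there is no system of type $n$;
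\item \emph{of type $(\beta)$} if there is a system with $w_j=t_{jk}w_k$ for
constants $t_{jk}$ of modulus one;
\item \emph{of type $(\gamma)$} otherwise.
\end{itemize}
The $n$-th Ueda class is the obstruction to passing from type $n$ to type $n+1$,
so type $(\alpha)$ means that some Ueda class is non-zero. Thus these are the
definitions of \cite{U} and \cite[\S 2.2]{KO}; see \cite[\S 2.1]{CLPT} for
arbitrary dimension.

The covering may be refined freely. We always assume that each $U_j$ is
connected and lies in a foliated chart, and that each $U_{jk}$ is connected or
empty. We write $z_j$ for the coordinates along the leaves in the chart
containing $U_j$.

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm:key}}

Fix $n\geq1$ and take $u$ as in $(*)$. Continue $u$ along a path in $Y$ from $p$
to $U_j$, and call the resulting first integral $u_j$. Then $(z_j,u_j)$ are
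coordinates near $U_j$. Two paths from $p$ to a point of $U_{jk}$ differ by a
loop, so $u_j=g_{jk}(u_k)$ for some $g_{jk}\in G$. By $(*)$,
\begin{equation}\label{eq:u}
u_j=\lambda_{jk}u_k+O(u_k^{n+1}),\qquad|\lambda_{jk}|=1,
\end{equation}
with constants $\lambda_{jk}$. Thus $\{u_j\}$ is a system of type $n$. As $n$ is
arbitrary, $(Y,X)$ is not of type $(\alpha)$.

Now suppose that $(Y,X)$ is of type $(\beta)$, and fix defining functions with
\begin{equation}\label{eq:w}
w_j=t_{jk}w_k,\qquad|t_{jk}|=1.
\end{equation}
Given $n$, construct $\{u_j\}$ as above on the same covering, and expand
\[
w_j=\sum_{m\geq1}a_{j,m}(z_j)\,u_j^m .
\]
We claim that, for $1\leq m\leq n$,
\begin{equation}\label{eq:claim}
\text{each $a_{j,m}$ is constant, and}\quad
\lambda_{jk}^m\,a_{j,m}=t_{jk}\,a_{k,m}\ \text{ on }U_{jk}.
\end{equation}
Let $m\leq n$ and assume the claim for all $\ell$ with $1\leq\ell<m$. For these
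$\ell$, \eqref{eq:u} gives
$a_{j,\ell}u_j^\ell=t_{jk}a_{k,\ell}u_k^\ell+O(u_k^{n+1})$. Subtracting these
identities from \eqref{eq:w} leaves
\[
a_{j,m}(z_j)\,u_j^m=t_{jk}\,a_{k,m}(z_k)\,u_k^m+O(u_k^{m+1}).
\]
Divide by $u_k^m$ and restrict to $Y$. This yields the equality in
\eqref{eq:claim}. In particular the functions $|a_{j,m}|$ agree on overlaps, and
define a continuous function on the compact connected manifold $Y$. By the
maximum principle this function is constant, and hence so is each $a_{j,m}$. The
claim follows by induction.

Let $\xi$ be a holomorphic vector field tangent to $\mathcal{F}$, defined near a
point of $U_j$. Since $\xi u_j=0$, the claim shows that $\xi w_j$ vanishes to
order at least $n+1$ along $Y$. But $\xi w_j$ does not depend on $n$. Therefore
$\xi w_j=0$ near $Y$, that is, $w_j$ is a first integral of $\mathcal{F}$.

Say $p\in U_1$, and use $w_1|_\tau$ as the coordinate on $\tau$. The first
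integral extending it is $w_1$. By \eqref{eq:w}, continuation along a loop in
$Y$ multiplies $w_1$ by a product of constants $t_{jk}$. So every element of $G$
is linear in this coordinate.
\qed

\subsection{Proof of Theorems \ref{thm:KO} and \ref{thm:general}}

Let $G$ be abelian, and let $f\in G$ be irrationally indifferent and
non-linearizable. By Lemma \ref{lem:germs}, $G$ satisfies $(*)$. By
Theorem \ref{thm:key}, the pair $(Y,X)$ is not of type $(\alpha)$, and it is not
of type $(\beta)$ because $f$ is non-linearizable. So it is of type $(\gamma)$,
which proves Theorem \ref{thm:general}. If $Y$ is an elliptic curve, then $G$ is
a quotient of $\mathbb{Z}^2$, and Theorem \ref{thm:KO} follows.
\qed

\begin{remark}
Both parts of $(*)$ are needed to conclude that the $w_j$ are first integrals.
Let $Y=\mathbb{C}/\Lambda$ be an elliptic curve, embedded as $\{w=0\}$ in
$Y\times\mathbb{C}$ with coordinates $(z,w)$. The foliation $dw=w\,dz$ has linear
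holonomy which is not unitary. The foliation $dw=w^2dz$ has holonomy with
multipliers $1$ which is not linearizable to order two. In neither case is $w$ a
first integral.
\end{remark}

\section{Proof of Corollary \ref{cor:ph}}

Let $\Phi$ be pluriharmonic on $V\setminus Y$ and bounded from below near $Y$.
Take a small coordinate polydisk $P$ centered on $Y$, with $P\cap Y=\{u=0\}$.
The closed holomorphic form $2\partial\Phi$ on $P\setminus Y$ has the exact real
part $d\Phi$, so its period around $Y$ is $2\pi\sqrt{-1}\,a$ with
$a\in\mathbb{R}$. Integrating $2\partial\Phi-a\,du/u$, we obtain a holomorphic
function $F$ on $P\setminus Y$ such that
\[
\Phi=a\log|u|+{\rm Re}\,F .
\]
The lower bound on $\Phi$ gives $|e^{-F}|\leq C|u|^a$. Hence $e^{-F}$ is
meromorphic on $P$, with no zeros or poles outside $Y$. So $e^{-F}=u^\ell E$,
where $\ell\in\mathbb{Z}$ and $E$ is holomorphic and nowhere zero on $P$. Since
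$F$ is single-valued, $\ell=0$, and $F$ extends holomorphically to $P$.

The number $a$ is characterized by the local boundedness of $\Phi-a\log|u|$. As
$Y$ is connected, it is the same for all such polydisks. Suppose that $a\neq0$.
Then the functions $w=ue^{F/a}$ are local defining functions of $Y$ with
$|w|=e^{\Phi/a}$ outside $Y$. Their ratios are holomorphic of modulus one, hence
locally constant. So $(Y,X)$ is of type $(\beta)$, contrary to
Theorem \ref{thm:general}. Therefore $a=0$, and $\Phi={\rm Re}\,F$ extends
pluriharmonically across $Y$.
\qed

\end{document}
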